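\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\E}{\mathrm{E}_\infty}
\newcommand{\D}{\mathrm{D}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
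\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
\newcommand{\set}{\setminus}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}

\numberwithin{equation}{section}

\begin{document}

\title[Existence of Higher Order Absolute Minimisers]{Existence of Absolute Minimisers for Second and Higher Order $L^\infty$ Variational Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Dirichlet problem for the supremal functional
\[
\E(u,\mO)=\big\|\H(\D^k u)\big\|_{L^\infty(\mO)},\qquad u\in W^{k,\infty}(\Om),\ \ \mO\sub\Om\sub\R^n,
\]
has an absolute minimiser for all $k,n\geq2$. The bounded open set $\Om$ and the boundary datum are arbitrary, and $\H$ is any continuous, coercive, level-convex function. The function we find minimises on every open subset of $\Om$, including $\Om$ itself. For $k=2$ this extends an existence theorem of Katzourakis and Pryer from one dimension to all dimensions, and it covers the energy of the $\infty$-Polylaplacian. Uniqueness fails. Moreover, if minimality is required only on compactly contained subsets, then absolute minimisers are $C^{k-1}$-dense among all admissible functions. This yields absolutely minimising $\mD$-solutions of the associated third order PDE when $k=2$.
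\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

In this paper we solve the existence problem for scalar absolute minimisers of level-convex $L^\infty$ functionals of the hessian, or of a higher derivative, in several variables. Throughout, $n,k\geq2$ are integers and $\Om\sub\R^n$ is a bounded open set. The $k$th derivative $\D^ku$ of a real function takes values in the space $\bS:=\R^{n^{\ot k}}_s$ of symmetric $k$-tensors. We study the functional
\begin{equation}\label{1.1}
\E(u,\mO):=\big\|\H(\D^ku)\big\|_{L^\infty(\mO)},\qquad u\in W^{k,\infty}(\Om),\ \ \mO\sub\Om\text{ measurable},
\end{equation}
under the hypothesis that
\begin{equation}\label{1.2}
\H:\bS\to[0,\infty)\text{ is continuous and every set }\{\H\leq L\}\text{ is convex and bounded.}
\end{equation}
The case $k=2$ was introduced by Katzourakis and Pryer \cite{KP}, and the reader loses nothing by keeping it in mind. For $k=2$ and $\H\in C^1$, the role of the Euler--Lagrange equation is played by
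\begin{equation}\label{1.3}
\mathrm A^2_\infty u:=\big(\H_X(\D^2u)\big)^{\ot3}:\big(\D^3u\big)^{\ot2}=0
\end{equation}
(see \cite{AB,KP}). For the model supremand $\H(X)=|X|^2$ this is the $\infty$-Polylaplacian.

A minimiser of a supremal functional is free to behave badly wherever its energy is below the maximum. Following Aronsson \cite{A}, one therefore asks for minimality on subdomains too.

\begin{definition}\label{def1}
A function $u\in W^{k,\infty}(\Om)$ \emph{minimises on} the open set $\mO\sub\Om$ if
\[
\E(u,\mO)\leq\E(u+\phi,\mO)\qquad\text{for all }\phi\in W^{k,\infty}_0(\mO).
\]
It is an \emph{Absolute Minimiser}, written $u\in\AM^k(\E,\Om)$, if it minimises on every open $\mO\Subset\Om$. It is a \emph{strong Absolute Minimiser} if it minimises on every open $\mO\sub\Om$.
\end{definition}

The first notion is that of \cite{KP,DK}, and the second is that of \cite{CKM2}.

For scalar problems of first order, existence and uniqueness are classical \cite{A,BJW,J}. For $k=2$, Katzourakis and Pryer obtained global minimisers for every $n$ \cite[Theorem 5]{KP}, but Absolute Minimisers only for $n=1$ \cite[Theorem 7]{KP}. Dutton and Katzourakis \cite{DK} added lower order terms, again with Absolute Minimisers only for $n=1$. For $n\geq2$, the known existence results concern supremands that depend on the hessian through an elliptic operator such as the Laplacian; see Katzourakis and Moser \cite{KM1,KM2} and Carano, Katzourakis and Moser \cite{CKM1}. They do not apply to $\H(X)=|X|^2$.

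The closest earlier result is in the recent paper \cite{CKM2} of Carano, Katzourakis and Moser, where existence in the scalar case $n,k\geq2$ is recorded as an open problem. They use the Baire Category method to find functions that minimise with respect to \emph{compactly supported} variations in each $\mO$. Such variations leave the energy near $\p\mO$ unchanged, so every function with $\H(\D^ku)$ constant has this property. The functions obtained there are not global minimisers. Our main result (Theorem \ref{thmA}) removes both restrictions for the functional \eqref{1.1}:

\smallskip
\noindent\emph{under \eqref{1.2}, every $g\in W^{k,\infty}(\Om)$ is the boundary datum of a strong Absolute Minimiser.}
\smallskip

We do not use $L^p$ approximations. Instead, we show that a typical solution of $\H(\D^ku)\leq L$, in the sense of Baire, cannot be improved on any proper subdomain. The difficulty is that all subdomains $\mO$, however irregular, have to be excluded at once. To do this we build an obstacle that $\p\mO$ cannot cross. It consists of a planar curve, around which $\D^ku$ is almost constant at each length scale and moves slowly along the boundary of $\{\H\leq L\}$ as the scale shrinks. At each scale this forces the complement of $\mO$ to be almost convex in two directions. One direction stays fixed while the other rotates, and as a result the complement of $\mO$ spreads along the whole curve. The curve requires $n\geq2$, and the two directions require $k\geq2$.

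The paper is organised as follows.

In Section \ref{sec2} we fix notation and recall some elementary facts.

In Section \ref{sec3} we state the existence theorem (Theorem \ref{thmA}) and the rigidity theorem for typical functions on which it rests (Theorem \ref{thmB}). We deduce the former from the latter.

In Section \ref{sec4} we show that Absolute Minimisers are dense (Theorem \ref{thmC}) and that even strong ones need not be unique (Example \ref{ex}). We also obtain absolutely minimising $\mD$-solutions of \eqref{1.3} (Corollary \ref{cor}).

In Section \ref{sec5} we prove two estimates for a subdomain on which the energy can be lowered.

In Section \ref{sec6} we prescribe $\D^ku$ around a curve, scale by scale (Proposition \ref{propCascade}).

In Section \ref{sec7} we combine these tools to build the obstacle (Proposition \ref{propBarrier}), and we prove Theorem \ref{thmB}.

Several ingredients have predecessors. The Baire Category method for differential inclusions is developed in \cite{DM,Ki}, and Lemma \ref{lemBoundary} is the standard continuity point argument from \cite{Ki}. Theorem \ref{thmB} is close in spirit to the result of Kirchheim, Spadaro and Sz\'ekelyhidi \cite{KSS} that typical short maps preserve the length of all rectifiable curves. Adding rank-one increments at increasing frequencies goes back to Nash \cite{N}. Prescribing a derivative along a sufficiently winding curve is reminiscent of Whitney's example \cite{W}. Lemma \ref{lemDensity} is an iteration step of De Giorgi type. The averaging in Lemma \ref{lemSlack} is familiar from first order problems; see \cite{BDP,GK}.

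We do not treat vector-valued maps or lower order terms. We also do not decide whether limits of $L^p$ minimisers are Absolute Minimisers when $n\geq2$.

\section{Preliminaries on boundary values and convex bodies}\label{sec2}

The Euclidean inner product and norm on $\bS$ are $A:X$ and $|X|$. For $E\sub\R^n$, we write $|E|$ for the Lebesgue measure, $\one_E$ for the indicator function and $(f)_E$ for the mean of $f$ over $E$. Balls $\mB_r(x)$ are open, and a ball is \emph{rational} if its centre and radius are. A subset of a complete metric space is \emph{residual} if it contains a dense $G_\delta$ set.

For a bounded open set $\mO$, the space $W_0^{k,\infty}(\mO)$ consists of the functions $\phi\in W^{k,\infty}(\R^n)$ such that $\phi,\D\phi,\dots,\D^{k-1}\phi$ vanish at every point of $\R^n\set\mO$. We set $W^{k,\infty}_g(\Om):=g+W_0^{k,\infty}(\Om)$. The following facts are standard.

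\smallskip
\noindent(F1) If $\phi\in W_0^{k,\infty}(\mO)$, then $\D^k\phi=0$ a.e.\ outside $\mO$, and
\[
|\D^j\phi|\leq\|\D^k\phi\|_{L^\infty}\dist(\cdot,\R^n\set\mO)^{k-j},\qquad 0\leq j\leq k-1 .
\]
If $\mO'$ is a component of $\mO$, then $\one_{\mO'}\phi\in W_0^{k,\infty}(\mO')$.

\smallskip
\noindent(F2) A sequence in $W_0^{k,\infty}(\mO)$ with uniformly bounded $k$th derivatives has a subsequence that converges in $C^{k-1}(\R^n)$ to an element of $W_0^{k,\infty}(\mO)$. Its $k$th derivatives converge weakly*. A constraint of the form ``$\D^ku\in K$ a.e.\ on $E$'', with $K$ closed and convex, passes to such limits.

\smallskip
\noindent(F3) By (F2) and \eqref{1.2}, for $w\in W^{k,\infty}(\Om)$ and nonempty open $U\sub\Om$ the minimum
\[
m(w,U):=\min\big\{\E(v,U):v\in w+W_0^{k,\infty}(U)\big\}
\]
is attained.

\begin{remark}
Some authors allow all test functions $\phi\in W^{k,\infty}(\R^n)$ that vanish a.e.\ outside $\mO$. This gives the same class $\AM^k(\E,\Om)$. Indeed, such a $\phi$ belongs to $W_0^{k,\infty}(\mO')$, where $\mO':=\mO\cup\{(\phi,\dots,\D^{k-1}\phi)\neq0\}$ is an open subset of $\overline\mO$ with $|\mO'\set\mO|=0$.
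\end{remark}

A \emph{convex body} is a compact convex set $K\sub\bS$ with nonempty interior. For $\e>0$, the set
\[
K_\e:=\{X\in K:\dist(X,\p K)\geq\e\}
\]
is compact and convex, and $(1-t)K+tK_\e\sub K_{t\e}$ for $0<t\leq1$. By \eqref{1.2}, if $\{\H<L\}\neq\emptyset$, then $K=\{\H\leq L\}$ is a convex body, $\p K\sub\{\H=L\}$, and
\begin{equation}\label{2.1}
\text{for each $L'<L$ there is $\e>0$ such that }\{\H\leq L'\}\sub K_\e .
\end{equation}

Given a convex body $K$ and $A\in\bS$, we define the affine function
\[
G_A(X):=\max_{Y\in K}A:Y-A:X .
\]
Then $G_A\geq0$ on $K$ and $G_A\geq\e|A|$ on $K_\e$. For each $X\in K$ there is an $A$ with
\begin{equation}\label{2.2}
|A|=1,\qquad G_A(X)\leq\dist(X,\p K),
\end{equation}
namely an outer unit normal at a boundary point nearest to $X$. We set
\[
c:=2^{-k/2},\qquad\mA:=\{A\in\bS:c\leq|A|\leq1\}.
\]
For unit vectors $\tau,\xi\in\R^n$, let $A(\tau,\xi)$ be the symmetrisation of $\tau^{\ot(k-1)}\ot\xi$. Then
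\begin{equation}\label{2.3}
A(\tau,\xi):\D^k\phi=\p_\tau^{k-1}\p_\xi\phi,\qquad A(\tau,\xi)\in\mA .
\end{equation}
For the lower bound on the norm, pair $A(\tau,\xi)$ with $v^{\ot k}$, where $v$ is a unit vector with $|v\cdot\tau|,|v\cdot\xi|\geq2^{-1/2}$.

\section{Existence of strong Absolute Minimisers}\label{sec3}

The main result of the paper is the following.

\begin{theorem}[Existence in all dimensions and of all orders]\label{thmA}
Let $n,k\geq2$, let $\Om\sub\R^n$ be bounded and open, and let $\H$ satisfy \eqref{1.2}. For every $g\in W^{k,\infty}(\Om)$ there exists $u\in W^{k,\infty}_g(\Om)$ such that
\[
\E(u,\mO)\leq\E(u+\phi,\mO)\qquad\text{for all open }\mO\sub\Om\text{ and all }\phi\in W_0^{k,\infty}(\mO).
\]
In particular, $u$ is both a global minimiser and an element of $\AM^k(\E,\Om)$.
\end{theorem}

For $k=2$, the hypotheses are implied by those under which \cite[Theorem 5]{KP} gives a global minimiser. We derive Theorem \ref{thmA} from a statement about differential inclusions.

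\begin{definition}\label{def2}
Let $K\sub\bS$ be a convex body and $U\sub\R^n$ a bounded open set.

(i) A function $w\in W^{k,\infty}(U)$ is a \emph{strict subsolution} in $U$ if for every compact $C\sub U$ there is $\e>0$ such that $\D^kw\in K_\e$ a.e.\ on $C$.

(ii) Let $u\in W^{k,\infty}(U)$ satisfy $\D^ku\in K$ a.e. An \emph{$\e$-improvement} of $u$ is a pair $(\mO,\phi)$, where $\mO\sub U$ is open, $\phi\in W^{k,\infty}_0(\mO)$ and $\D^k(u+\phi)\in K_\e$ a.e.\ on $\mO$.
\end{definition}

\begin{theorem}[Rigidity of typical functions]\label{thmB}
Let $n,k\geq2$, let $K\sub\bS$ be a convex body and let $U\sub\R^n$ be bounded, open and connected. Let $w_0$ be a strict subsolution in $U$. Consider the compact metric space
\[
\mX:=\big\{u\in w_0+W_0^{k,\infty}(U):\D^ku\in K\text{ a.e.\ in }U\big\}
\]
with the distance $\|u-v\|_{C^{k-1}}$. For all $u$ in a residual subset of $\mX$:
\begin{enumerate}
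\item[(a)] $\D^ku\in\p K$ a.e.\ in $U$;
\item[(b)] if $\e>0$ and $(\mO,\phi)$ is an $\e$-improvement of $u$, then $\mO=\emptyset$ or $|U\set\mO|=0$.
\end{enumerate}
\end{theorem}

Theorem \ref{thmB} is proved in Sections \ref{sec5}--\ref{sec7}, which do not use the rest of this section. It cannot be applied directly at the minimal energy level, where there may be no strict subsolution. We therefore first isolate the region in which there is room to spare.

\begin{lemma}\label{lemSlack}
Let $w\in W^{k,\infty}(\Om)$, let $U\sub\Om$ be nonempty and open, and set $L:=m(w,U)$. Let $\mM$ be the set of $v\in w+W^{k,\infty}_0(U)$ with $\E(v,U)=L$. Let $V_*$ be the union of all balls $B\sub U$ such that $\E(v,B)<L$ for some $v\in\mM$. If $V_*\neq\emptyset$, then $K=\{\H\leq L\}$ is a convex body and some $w_*\in\mM$ is a strict subsolution in $V_*$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemSlack}]
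The set $\{\H<L\}$ is nonempty, so $K$ is a convex body. Write $V_*=\bigcup_{i\geq1}B_i$, where $\E(v_i,B_i)<L$ and $v_i\in\mM$. The functions $v_i-w$ are bounded in $W^{k,\infty}(\R^n)$, so $w_*:=\sum_i2^{-i}v_i$ belongs to $w+W_0^{k,\infty}(U)$. By convexity of $K$, we have $w_*\in\mM$. By \eqref{2.1}, $\D^kv_i\in K_{\e_i}$ a.e.\ on $B_i$ for some $\e_i>0$. Hence $\D^kw_*\in K_{2^{-i}\e_i}$ a.e.\ on $B_i$.
\end{proof}

A \emph{stage} is a pair $(w,V)$ with $w\in W_g^{k,\infty}(\Om)$ and $V\sub\Om$ open. We think of $V$ as the region where $w$ may still be changed, and set
\[
\mC(w,V):=\big\{u\in w+W_0^{k,\infty}(V):\E(u,U)\leq\E(w,U)\text{ for each component $U$ of }V\big\}.
\]
This set contains $w$, and by (F2) it is compact for the $C^{k-1}$ distance. We write $(w',V')\preceq(w,V)$ if $V'\sub V$ and $w'\in\mC(w,V)$. In this case
\begin{equation}\label{3.1}
\E(u,U)\leq\E(w',U)\qquad\text{for all $u\in\mC(w',V')$ and all components $U$ of $V$,}
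\end{equation}
because $U\cap V'$ is a union of components of $V'$ and $\D^ku=\D^kw'$ a.e.\ outside $V'$. Hence $\mC(w',V')\sub\mC(w,V)$, and $\preceq$ is transitive.

A nonempty connected open set $\mO\sub\Om$ is \emph{defective} for $u$ if $u$ does not minimise on it. A stage $(w,V)$ is \emph{good} if every defective set of every $u\in\mC(w,V)$ is contained in $V$. The stage $(g,\Om)$ is trivially good.

\begin{lemma}\label{lemStep}
If $(w,V)$ is good and $V\neq\emptyset$, there is a good stage $(w',V')\preceq(w,V)$ with $V'\neq V$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemStep}]
Let $U$ be a component of $V$, and let $L,\mM,V_*,K,w_*$ be as in Lemma \ref{lemSlack}. If $V_*=\emptyset$, let $w_*$ be any element of $\mM$. In both cases below we choose $w'\in\mM$ and $V\set U\sub V'\subsetneq V$, so that $(w',V')\preceq(w,V)$. A defective set of $u\in\mC(w',V')$ is connected and lies in $V$, so it lies in $V\set U$ or in $U$. It therefore suffices to consider a defective set $\mO\sub U$. For such a set, \eqref{3.1} gives $\phi\in W_0^{k,\infty}(\mO)$ with
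\begin{equation}\label{3.2}
\E(u+\phi,\mO)<\E(u,\mO)\leq\E(u,U)\leq L .
\end{equation}

\emph{Case 1: $V_*\neq U$.} Take $w':=w_*$ and $V':=(V\set U)\cup V_*$. By (F1), the function $v:=w+\one_U(u-w)+\phi$ belongs to $w+W_0^{k,\infty}(U)$. It equals $u+\phi$ on $U$. By \eqref{3.2}, $v\in\mM$ and $\E(v,\mO)<L$. Thus $\mO\sub V_*\sub V'$.

\emph{Case 2: $V_*=U$.} Now $w_*$ is a strict subsolution in $U$. Theorem \ref{thmB} provides $w'\in w_*+W_0^{k,\infty}(U)$ with $\D^kw'\in K$ a.e.\ in $U$ and with property (b). Take $V':=V\set U$, so that $u=w'$ on $U$. By \eqref{3.2} and \eqref{2.1}, $(\mO,\phi)$ is an $\e$-improvement of $w'$ for some $\e>0$. Hence $|U\set\mO|=0$ and $\E(w'+\phi,U)<L$. This contradicts the definition of $L$, so no defective set lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Enumerate the rational balls as $B_1,B_2,\dots$, and put $(w_0,V_0):=(g,\Om)$. Given the good stage $(w_{i-1},V_{i-1})$, choose a good stage $(w_i,V_i)\preceq(w_{i-1},V_{i-1})$ with $B_i\not\sub V_i$ if one exists. Otherwise set $(w_i,V_i):=(w_{i-1},V_{i-1})$.

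The sets $\mC(w_i,V_i)$ are nonempty, compact and decreasing, so they have a common element $u$. Let $V_\infty$ be the interior of $\bigcap_iV_i$. Then $(u,V_\infty)\preceq(w_i,V_i)$ for all $i$. A defective set of an element of $\mC(u,V_\infty)$ is open and lies in every $V_i$, so it lies in $V_\infty$. Thus $(u,V_\infty)$ is good.

Suppose $V_\infty\neq\emptyset$. Lemma \ref{lemStep} gives a good stage $(w',V')\preceq(u,V_\infty)$ with $V'\neq V_\infty$. Choose $i$ with $B_i\sub V_\infty$ and $B_i\not\sub V'$. The stage $(w',V')$ was available at step $i$, so $B_i\not\sub V_i$. This contradicts $V_\infty\sub V_i$. Hence $V_\infty=\emptyset$, and $u$ has no defective sets.

Finally, suppose that $\E(u+\phi,\mO)<\E(u,\mO)$ for some open $\mO\sub\Om$ and some $\phi\in W_0^{k,\infty}(\mO)$. Then some component $\mO'$ of $\mO$ satisfies $\E(u,\mO')>\E(u+\phi,\mO)$. The variation $\one_{\mO'}\phi$ shows that $\mO'$ is defective, which is impossible.
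\end{proof}

\section{Non-uniqueness and absolutely minimising \texorpdfstring{$\mD$}{D}-solutions}\label{sec4}

For $n=1$ and $k=2$, Absolute Minimisers are unique under the hypotheses of \cite[Theorem 7]{KP}. In several variables the situation is entirely different.

\begin{theorem}[Density of Absolute Minimisers]\label{thmC}
In the setting of Theorem \ref{thmA}, let $\Om$ be connected and let $L>m(g,\Om)$. Equip
\[
\mX_L:=\big\{u\in W_g^{k,\infty}(\Om):\E(u,\Om)\leq L\big\}
\]
with the $C^{k-1}$ distance. All $u$ in a residual, uncountable subset of $\mX_L$ satisfy
\[
u\in\AM^k(\E,\Om),\qquad\H(\D^ku)=L\ \text{ a.e.\ in }\Om .
\]
In particular, $\AM^k(\E,\Om)\cap W_g^{k,\infty}(\Om)$ is $C^{k-1}$-dense in $W^{k,\infty}_g(\Om)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmC}]
By \eqref{2.1}, a global minimiser $w_0$ is a strict subsolution in $\Om$ for $K=\{\H\leq L\}$. So Theorem \ref{thmB} applies with $\mX=\mX_L$. Let $u$ have properties (a) and (b). Then $\H(\D^ku)=L$ a.e. If $u$ did not minimise on some open $\mO\Subset\Om$, then \eqref{2.1} would give an $\e$-improvement $(\mO,\phi)$ with $\mO\neq\emptyset$ and $|\Om\set\mO|>0$, contrary to (b).

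The set $\mX_L$ is convex and contains all small $C_c^\infty(\Om)$ perturbations of $w_0$. It therefore has no isolated points, and its residual subsets are uncountable. The last assertion holds because every element of $W_g^{k,\infty}(\Om)$ lies in $\mX_L$ for large $L$.
\end{proof}

These functions are not global minimisers, so the two notions in Definition \ref{def1} differ. The stronger one does not restore uniqueness.

\begin{example}[Non-uniqueness of strong Absolute Minimisers]\label{ex}
Let $k=2$ and
\[
\H(X)=|X|^2,\qquad\Om=\{2x_1^2+x_2^2+\dots+x_n^2<1\},\qquad g(x)=\tfrac12x_1^2x_2 .
\]
Since $|\D^2g|^2=2x_1^2+x_2^2$, the function $g$ is a strict subsolution in $\Om$ for $K=\{\H\leq1\}$.

Let $v\in W_g^{2,\infty}(\Om)$ and $0<t<1$. Between the endpoints $(\pm\ell,t,0,\dots,0)\in\p\Om$ of a chord, $\p_1v$ increases by $2\ell t$. Hence $\|\D^2v\|_{L^\infty(\Om)}\geq t$, and so $m(g,\Om)=1$.

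As in the previous proof, uncountably many $u\in\mX_1$ have property (b) of Theorem \ref{thmB}. They minimise on every open $\mO$ with $|\Om\set\mO|>0$. They also minimise when $|\Om\set\mO|=0$, because they are global minimisers.
\end{example}

For $k=2$, the equation \eqref{1.3} is interpreted for $u\in W^{2,\infty}(\Om)$ in the sense of $\mD$-solutions \cite[Definitions 2 and 3]{KP}. It is proved in \cite[Claim 20]{KP} that, if $\H\in C^1$, every $u\in W^{2,\infty}(\Om)$ with $\H(\D^2u)$ constant a.e.\ is a $\mD$-solution of \eqref{1.3}. Theorem \ref{thmC} therefore gives the following.

\begin{corollary}[Absolutely minimising $\mD$-solutions]\label{cor}
Let $k=2$, $n\geq2$, let $\Om$ be bounded, open and connected, and let $\H\in C^1(\bS)$ satisfy \eqref{1.2}. For all $g\in W^{2,\infty}(\Om)$ and $L>m(g,\Om)$, the equation \eqref{1.3} has uncountably many $\mD$-solutions in $W^{2,\infty}_g(\Om)\cap\AM^2(\E,\Om)$ with $\H(\D^2u)=L$ a.e.
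\end{corollary}

\section{Two estimates for the domain of an improvement}\label{sec5}

From now on, $K$ and $U$ are as in Theorem \ref{thmB}, and $\Lambda:=\diam K$. Given $0<\e\leq\Lambda$, we set
\begin{equation}\label{5.1}
\kappa:=\frac{c\,\e}{32\Lambda},\qquad\beta:=\frac\kappa5,\qquad\mu:=(2^{-n}\beta)^n,\qquad\delta:=\frac{c\,\e\beta\mu}{4^{n+1}} .
\end{equation}
In this section, $u\in W^{k,\infty}(U)$ satisfies $\D^ku\in K$ a.e., and $(\mO,\phi)$ is an $\e$-improvement of $u$. We write
\[
d:=\dist(\cdot,\R^n\set\mO).
\]
For $A\in\mA$, we call a ball $B\sub U$ \emph{$A$-tight} if $G_A\big((\D^ku)_B\big)\leq\delta$. Equivalently, the non-negative function $f:=G_A(\D^ku)$ has mean at most $\delta$ on $B$.

We have $f-A:\D^k\phi=G_A(\D^k(u+\phi))$, and $|\D^k\phi|\leq\Lambda$ a.e. Together with (F1), this gives
\begin{equation}\label{5.2}
c\,\e\,\one_\mO\leq f-A:\D^k\phi\ \text{ a.e.\ in }U,\qquad|\D^{k-1}\phi|\leq\Lambda d\ \text{ in }\R^n .
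\end{equation}
The first estimate shows that low density of $\mO$ in a tight ball passes to the next scale.

\begin{lemma}\label{lemDensity}
If $\mB_r(x)$ is $A$-tight for some $A\in\mA$ and $|\mO\cap\mB_r(x)|\leq\mu|\mB_r|$, then $|\mO\cap\mB_{r/2}(x)|\leq\mu|\mB_{r/2}|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemDensity}]
For $y\in\mB_{3r/4}(x)$, the ball of centre $y$ and radius $\min\{d(y),r/4\}$ lies in $\mO\cap\mB_r(x)$. Since $\mu^{1/n}<1/4$, it follows that $d(y)\leq\mu^{1/n}r=2^{-n}\beta r$.

Take $\zeta\in C_c^\infty(\mB_{3r/4}(x))$ with $0\leq\zeta\leq1$, $\zeta=1$ on $\mB_{r/2}(x)$ and $|\D\zeta|\leq5/r$. Multiply \eqref{5.2} by $\zeta$ and integrate by parts once. As $\D^{k-1}\phi$ vanishes outside $\mO$, we get
\[
\begin{split}
c\,\e\,|\mO\cap\mB_{r/2}(x)|&\leq\delta|\mB_r|+\int|\D\zeta|\,|\D^{k-1}\phi|\\
&\leq\delta|\mB_r|+2^{-n}\Lambda\kappa\,|\mO\cap\mB_r(x)|\ \leq\ (2^n\delta+\Lambda\kappa\mu)\,|\mB_{r/2}| .
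\end{split}
\]
By \eqref{5.1}, $2^n\delta+\Lambda\kappa\mu\leq c\,\e\mu$.
\end{proof}

The second estimate is an approximate convexity of $\R^n\set\mO$ in two directions. It is essential that its conclusion has the smaller constant $\beta$ in place of $\kappa$.

\begin{lemma}\label{lemChord}
Let $\tau,\xi$ be unit vectors and let $\mB_{2r}(x)$ be $A(\tau,\xi)$-tight. Let $a,b\in\overline{\mB_r(x)}$ be such that $b-a$ is parallel to $\tau$ or to $\xi$, and $d(a),d(b)\leq\kappa r$. Then $d(z)\leq\beta r$ for every $z\in[a,b]$ with $|z-a|,|z-b|\geq r/4$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemChord}]
Exchanging $a$ and $b$ if necessary, we may write $b=a+\ell\nu$ with $\nu\in\{\tau,\xi\}$ and $r/2\leq\ell\leq2r$. Set $P:=\p_\tau^{k-2}\p_\xi\phi$ if $\nu=\tau$, and $P:=\p_\tau^{k-1}\phi$ otherwise. Then $P$ is Lipschitz and $|P|\leq\Lambda d$. By \eqref{2.3} and \eqref{5.2}, $c\,\e\one_\mO\leq f-\p_\nu P$ a.e.\ in $U$.

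For $y\in\mB_{\beta r/2}(a)$, the segment $[y,y+\ell\nu]$ lies in $\mB_{2r}(x)$. The mean of $\int_0^\ell f(y+s\nu)\,ds$ over such $y$ is at most
\[
2r\delta(4/\beta)^n\leq c\,\e\beta r/2 .
\]
By Fubini's theorem, we can choose $y$ such that this integral is at most $c\,\e\beta r/2$ and the differential inequality holds a.e.\ on the segment. Put $p(s):=P(y+s\nu)$ and $J:=\{s\in[0,\ell]:y+s\nu\in\mO\}$. Then
\begin{equation}\label{5.3}
\big|J\cap[s_1,s_2]\big|\leq\frac{p(s_1)-p(s_2)}{c\,\e}+\frac{\beta r}2,\qquad0\leq s_1\leq s_2\leq\ell .
\end{equation}
Since $|p(0)|,|p(\ell)|\leq2\Lambda\kappa r$, this gives $|J|\leq r/8+\beta r/2<r/4$. Hence there are $s_1\in[0,r/4]$ and $s_2\in[\ell-r/4,\ell]$ outside $J$. At these points $p$ vanishes, so \eqref{5.3} yields $|J\cap[s_1,s_2]|\leq\beta r/2$. Consequently $d(y+s\nu)\leq\beta r/2$ for all $s\in[s_1,s_2]$. As $|y-a|<\beta r/2$, the lemma follows.
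\end{proof}

\section{Prescribing the derivative around a curve}\label{sec6}

In this section, $Q\sub\R^n$ is a ball, $x_0,b\in Q$, and $\Pi$ is a two-dimensional affine plane through $x_0$ and $b$. We fix an orthonormal basis $\tau,\tau^\perp$ of the plane $\Pi-x_0$. Paths are parametrised on $[0,1]$, and we use the same letter for a path and its image. ``Smooth on $\overline Q$'' means $C^\infty$ in a neighbourhood of $\overline Q$.

We show that a homotopy of tensors can be realised around a curve, with the length scale playing the role of the homotopy parameter.

\begin{proposition}[Realisation of a homotopy across scales]\label{propCascade}
Let $w$ be smooth on $\overline Q$. Let $X:\overline Q\times[t_-,t_+]\to\inter K$ be continuous, with each $X(\cdot,t)$ smooth on $\overline Q$ and $X(\cdot,t_-)=\D^kw$. For every $\sigma>0$ there exist $\psi\in C_c^\infty(Q)$, a polygonal path $\gamma\sub Q\cap\Pi$, radii $0<\rho<R<\sigma$ and a continuous decreasing bijection $\theta:[\rho,R]\to[t_-,t_+]$ such that $u:=w+\psi$ satisfies:
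\begin{enumerate}
\item[(i)] $\D^ku\in K$ in $Q$, $\ \|\psi\|_{C^{k-1}}\leq\sigma$ and $|\supp\psi|\leq\sigma|\mB_R|$;
\item[(ii)] $\gamma(0)=x_0$ and $|\gamma(1)-b|\leq\sigma$;
\item[(iii)] for all $x\in\gamma$ and $r\in[\rho,R]$, we have $\mB_{2r}(x)\sub Q$ and
\[
\big|(\D^ku)_{\mB_{2r}(x)}-X(x,\theta(r))\big|\leq\sigma;
\]
\item[(iv)] $|\theta(r)-\theta(r')|\leq\sigma$ whenever $r,r'\in[\rho,R]$ and $r/4\leq r'\leq r$.
\end{enumerate}
\end{proposition}

We begin with a single rank-one increment. It has mean zero, yet it is almost constant on a connected grid.

\begin{lemma}\label{lemGrid}
Let $V\sub Q$ be open and let $\gamma\sub V\cap\Pi$ be a path with $\gamma(0)=x_0$. Let $a$ be smooth on $\overline Q$ with $|a|\leq\omega$, and let $e\in\R^n$ be a unit vector with $e\cdot\tau\neq0$. For every $\sigma>0$ there exist $\psi\in C_c^\infty(V)$ and a polygonal path $\gamma'\sub V\cap\Pi$ such that $\gamma'(0)=x_0$, $|\gamma'(1)-\gamma(1)|\leq\sigma$ and
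\[
\|\psi\|_{C^{k-1}}\leq\sigma,\qquad|\D^k\psi|\leq2\omega+\sigma\ \text{ in }V,\qquad|\D^k\psi-a\,e^{\ot k}|\leq\sigma\ \text{ on }\gamma' .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemGrid}]
Consider the smooth doubly periodic function
\[
h(s,t):=\frac{4\cos(s-k\pi/2)\cos t-2^{-k}\cos(2s-k\pi/2)}{1+2\cos^2t}.
\]
It satisfies
\[
\p_s^kh=\frac{4\cos s\cos t-\cos2s}{1+2\cos^2t}=1-\frac{2(\cos s-\cos t)^2}{1+2\cos^2t}.
\]
Since $2(1+|y|)^2\leq3(1+2y^2)$ for all $y\in\R$, we have $-2\leq\p_s^kh\leq1$. Moreover, $\p_s^kh=1$ whenever $s\equiv\pm t\pmod{2\pi}$.

Take $\chi\in C_c^\infty(V)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\gamma$. For $0<\eta<1<\lambda$, set
\[
\psi(x):=\lambda^{-k}\chi(x)a(x)\,h\big(\lambda\,e\cdot(x-x_0),\ \lambda\eta\,\tau^\perp\!\cdot(x-x_0)\big).
\]
Then $\|\psi\|_{C^{k-1}}\leq C/\lambda$ and
\[
\big|\D^k\psi-\chi a\,(\p_s^kh)\,e^{\ot k}\big|\leq C(\eta+1/\lambda),
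\]
where $C$ is independent of $\eta$ and $\lambda$. Fix $\eta$ with $C\eta\leq\sigma/2$. The factor $\p_s^kh$ equals $1$ on
\[
\Gamma_\lambda:=\big\{x\in\Pi:(e+\eta\tau^\perp)\cdot(x-x_0)\in\tfrac{2\pi}\lambda\mathbb Z\ \text{ or }\ (e-\eta\tau^\perp)\cdot(x-x_0)\in\tfrac{2\pi}\lambda\mathbb Z\big\}.
\]
As $e\cdot\tau\neq0$, the two linear forms here are independent on $\Pi-x_0$. Thus $\Gamma_\lambda$ is a grid with a vertex at $x_0$. It divides $\Pi$ into parallelograms whose diameter tends to $0$ as $\lambda\to\infty$.

The closed parallelograms that meet $\gamma$ have a connected union, and so the union of their boundaries is connected too. For large $\lambda$, the latter union lies in $\{\chi=1\}$ and contains a polygonal path $\gamma'$ from $x_0$ to a point within $\sigma$ of $\gamma(1)$. All the assertions hold once $\lambda$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propCascade}]
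Choose $\omega>0$ such that $(6+\Lambda)\omega\leq\sigma$ and $X$ takes values in $K_{5\omega}$.

\emph{Step 1: discretisation.} The tensors $e^{\ot k}$ with $|e|=1$ and $e\cdot\tau\neq0$ span $\bS$, since a polynomial that vanishes on a dense set is zero. Fix a basis of $M=\dim\bS$ such tensors. Take a fine partition of $[t_-,t_+]$. On each of its intervals, expand the increment of $X$ in this basis, divide the interval into $M$ equal parts, and add the $M$ terms one at a time. By uniform continuity of $X$, we obtain a partition $t_-=t_0<\dots<t_N=t_+$ of mesh at most $\sigma/2$ and smooth maps $X_0=\D^kw,X_1,\dots,X_N$ on $\overline Q$ such that, for $0\leq j<N$,
\begin{equation}\label{6.1}
X_{j+1}-X_j=a_j\,e_j^{\ot k},\qquad|a_j|\leq\omega,\qquad|X_j-X(\cdot,t)|\leq\omega\ \text{ for }t\in[t_j,t_{j+1}].
\end{equation}
Here each $a_j$ is smooth and each $e_j^{\ot k}$ is an element of the basis.

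\emph{Step 2: iteration.} Let $u_0:=w$, $V_{-1}:=Q$, and let $\gamma_0$ be the segment from $x_0$ to $b$. Suppose that $u_j$ is smooth on $\overline Q$, that $\gamma_j\sub V_{j-1}\cap\Pi$ is a polygonal path starting at $x_0$, and that
\begin{equation}\label{6.2}
\D^ku_j\in K\ \text{ in }Q,\qquad|\D^ku_j-X_j|<\omega\ \text{ on }\gamma_j .
\end{equation}
Choose $0<r_j<\sigma$ such that $3r_j<\dist(\gamma_j,\p Q)$, $r_j\leq r_{j-1}/4$ if $j\geq1$, and
\begin{equation}\label{6.3}
|\D^ku_j(y)-\D^ku_j(x)|\leq\omega\qquad\text{for }x,y\in Q\text{ with }|x-y|\leq2r_j .
\end{equation}
Since $n\geq2$, the path $\gamma_j$ has measure zero. We can therefore choose an open set $V_j$ with $\gamma_j\sub V_j\Subset V_{j-1}$, contained in the $r_j$-neighbourhood of $\gamma_j$, such that
\begin{equation}\label{6.4}
|V_j|\leq\omega|\mB_{r_j}|,\qquad\omega_j:=\max_{\overline{V_j}}|\D^ku_j-X_j|<\omega .
\end{equation}
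If $j<N$, apply Lemma \ref{lemGrid} to $V_j,\gamma_j,a_j,e_j$, with a tolerance smaller than $\min\{\omega-\omega_j,\sigma/N\}$. This gives $\psi_j\in C_c^\infty(V_j)$ with $|\D^k\psi_j|\leq3\omega$, and a path $\gamma_{j+1}\sub V_j\cap\Pi$. Set $u_{j+1}:=u_j+\psi_j$.

On $V_j$ we have $|\D^ku_{j+1}-X(\cdot,t_j)|\leq5\omega$, so $\D^ku_{j+1}\in K$ there. Outside $V_j$ nothing has changed. On $\gamma_{j+1}$ we have $|\D^ku_{j+1}-X_{j+1}|<\omega$. Thus \eqref{6.2} holds for $j+1$.

\emph{Step 3: conclusion.} Set $\psi:=\sum_{j<N}\psi_j$, $\gamma:=\gamma_N$, $R:=r_0$ and $\rho:=r_N$. Let $\theta(r_j):=t_j$, and let $\theta$ be affine between consecutive radii. Properties (i) and (ii) hold by construction. Property (iv) holds because an interval $(r/4,r)$ contains at most one of the $r_j$.

For (iii), let $x\in\gamma$ and $r_{j+1}\leq r\leq r_j$. Then $x\in V_j$, so $\mB_{2r}(x)\sub Q$. At a point $y\in\mB_{2r}(x)\set V_{j+1}$ we have $\D^ku=\D^ku_j+\D^k\psi_j$. Hence \eqref{6.1}, \eqref{6.3} and \eqref{6.4} give
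\[
|\D^ku(y)-X(x,\theta(r))|\leq3\omega+\omega+\omega+\omega=6\omega .
\]
On $V_{j+1}$ the same difference is at most $\Lambda$, and $|V_{j+1}|\leq\omega|\mB_{2r}|$. Averaging over $\mB_{2r}(x)$ gives the bound $(6+\Lambda)\omega\leq\sigma$.
\end{proof}

\section{Rigidity of typical functions via the Baire Category method}\label{sec7}

We keep the constants \eqref{5.1}, and set $\delta_0:=\delta/(8\cdot6^n)$. The central result of this section shows that, after a small perturbation, the domain of an improvement cannot be sparse in one given ball and contain another.

\begin{proposition}[The obstacle]\label{propBarrier}
Let $0<\e\leq\Lambda$. Let $Q\Subset U$ be a ball and let $B_0,B\Subset Q$ be balls. Let $w\in W^{k,\infty}(U)$ satisfy $\D^kw\in K$ a.e. Suppose that $w$ is smooth on $\overline Q$, that $\D^kw\in\inter K$ on $\overline Q$, and that
\[
\dist\big((\D^kw)_{B_0},\p K\big)\leq2\delta_0 .
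\]
Then there are $\psi\in C_c^\infty(Q)$ of arbitrarily small $C^{k-1}$ norm such that $u:=w+\psi$ satisfies $\D^ku\in K$ a.e.\ and has no $\e$-improvement $(\mO,\phi)$ with
\begin{equation}\label{7.1}
|\mO\cap B_0|\leq2^{-n}\mu|B_0|,\qquad B\sub\mO .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{propBarrier}]
Write $B_0=\mB_{2s}(z)$ and $B=\mB_{s'}(b)$.

\smallskip
\emph{Step 1: the starting point.} By \eqref{2.2}, there is a unit tensor $A_*$ such that $F:=\one_{B_0}G_{A_*}(\D^kw)\geq0$ satisfies $\int F\leq2\delta_0|B_0|$. By the Hardy--Littlewood inequality, the set where the centred maximal function of $F$ exceeds $\delta/2$ has measure at most
\[
3^n\cdot\frac2\delta\cdot2\delta_0|B_0|=\frac12|\mB_s| .
\]
Hence there is $x_0\in\mB_s(z)$ such that
\begin{equation}\label{7.2}
G_{A_*}\big((\D^kw)_{\mB_r(x_0)}\big)\leq\delta/2\ \text{ for }0<r\leq s,\qquad G_{A_*}\big(\D^kw(x_0)\big)\leq\delta/2 .
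\end{equation}
The second inequality follows from the first as $r\to0$.

\smallskip
\emph{Step 2: construction of $u$.} Take a plane $\Pi$ through $x_0$ and $b$, and vectors $\tau,\tau^\perp$ as in Section \ref{sec6}. Put
\[
\xi(t):=\cos t\,\tau+\sin t\,\tau^\perp,\qquad\xi^\perp(t):=-\sin t\,\tau+\cos t\,\tau^\perp .
\]
The unit sphere of $\bS$ is path-connected. So there is a continuous map $t\mapsto A_t$ from $[-2,3\pi]$ to $\mA$ with
\[
A_t=A_*\ \text{ for }t\in[-2,-1],\qquad A_t=A(\tau,\xi(t))\ \text{ for }t\in[0,3\pi].
\]
There is also a continuous $Z:[-1,3\pi]\to\inter K$ with $Z(-1)=\D^kw(x_0)$ and $G_{A_t}(Z(t))\leq3\delta/4$ for all $t$. To obtain it, choose values in $\inter K$ with $G_{A_t}(Z(t))\leq\delta/2$ at the nodes of a fine partition, using \eqref{7.2} at the first node, and interpolate affinely. Define
\[
X(x,t):=\begin{cases}(-1-t)\,\D^kw(x)+(2+t)\,\D^kw(x_0),&-2\leq t\leq-1,\\ Z(t),&-1\leq t\leq3\pi.\end{cases}
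\]
Apply Proposition \ref{propCascade} with any
\[
0<\sigma\leq\min\{\delta/4,\ \delta/(2\Lambda),\ \beta,\ s/3,\ s'/3\}
\]
to obtain $\psi,\gamma,\rho,R$ and $\theta$. For $j=0,1,2,3$, define $R_j$ by $\theta(R_j)=j\pi$. Then $R_3=\rho$, and $R_{j+1}<R_j/4$ by property (iv). The function $u=w+\psi$ has the following two properties.

\smallskip
\noindent(T1) For $x\in\gamma$ and $\rho\leq r\leq R_0$, the ball $\mB_{2r}(x)$ is $A(\tau,\xi(\theta(r)))$-tight.

\noindent(T2) For $2\rho\leq r\leq s$, the ball $\mB_r(x_0)$ is $A$-tight for some $A\in\mA$.
\smallskip

Indeed, (T1) follows from property (iii) and the choice of $Z$. So does (T2) for $r\leq2R$, since $G_{A_t}(X(x_0,t))\leq3\delta/4$ for all $t$. For $r\geq2R$, we have $|\D^k\psi|\leq\Lambda$, so property (i) gives $|(\D^k\psi)_{\mB_r(x_0)}|\leq\Lambda\sigma\leq\delta/2$. Then \eqref{7.2} gives (T2) with $A=A_*$.

Suppose now that $(\mO,\phi)$ is an $\e$-improvement of $u$ satisfying \eqref{7.1}, and let $d:=\dist(\cdot,\R^n\set\mO)$. We shall reach a contradiction by showing that $d$ is small along all of $\gamma$.

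\smallskip
\emph{Step 3: $d$ is small near $x_0$.} By \eqref{7.1}, $|\mO\cap\mB_s(x_0)|\leq\mu|\mB_s|$. By (T2) and Lemma \ref{lemDensity}, $|\mO\cap\mB_r(x_0)|\leq\mu|\mB_r|$ for all radii $r=2^{-j}s\geq\rho$. Therefore
\[
|\mO\cap\mB_r(x_0)|\leq2^n\mu|\mB_r|\leq|\mB_{\beta r/2}|\qquad\text{for all }r\in[\rho,s].
\]
Thus $\mO\cap\mB_r(x_0)$ contains no ball of radius greater than $\beta r/2$. Taking $r=\rho$ and $r=3R_0$, we obtain
\begin{equation}\label{7.3}
d(x_0)\leq\beta\rho,\qquad d\leq\kappa R_0\ \text{ on }\overline{\mB_{2R_0}(x_0)} .
\end{equation}

\smallskip
\emph{Step 4: propagation along $\gamma$.} We claim that, for every $t\in[0,1]$,
\begin{equation}\label{7.4}
d\leq\kappa\rho\ \text{ on }\gamma([0,t])\quad\Longrightarrow\quad d(\gamma(t))\leq\beta\rho .
\end{equation}
Assume the hypothesis and put $x:=\gamma(t)$. By a \emph{branch} we mean one of the four maps
\[
\nu(r)=\pm\tau,\qquad\nu(r)=\pm\xi(\theta(r)),\qquad r\in[\rho,R_0].
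\]
We say that a branch $\nu$ is \emph{blocked at $r$} if $d(x+r\nu(r))\leq\kappa r$.

\smallskip
(a) \emph{A branch that is blocked at $r$ is blocked at every $r'\in[\rho,3r/4]$.} Suppose first that $r'\geq r/4$. Since $d(x)\leq\kappa\rho\leq\kappa r$, property (T1) allows us to apply Lemma \ref{lemChord} to the segment $[x,x+r\nu(r)]$. It gives $d(x+r'\nu(r))\leq\beta r$. By property (iv), $|\nu(r')-\nu(r)|\leq\beta$. Hence
\[
d(x+r'\nu(r'))\leq\beta r+\beta r'\leq5\beta r'=\kappa r' .
\]
The general case follows by iteration, because every number in $(0,3/4]$ is a finite product of numbers in $[1/4,3/4]$.

\smallskip
(b) \emph{Some branch is blocked at some $r\in[R_1,R_0]$.} If $|x-x_0|\leq R_0$, the branch $\tau$ is blocked at $R_0$ by \eqref{7.3}. Otherwise, $\gamma|_{[0,t]}$ has a subpath that lies in the annulus $\{y\in\Pi:R_1\leq|y-x|\leq R_0\}$ and joins its two boundary circles. On this annulus, consider the continuous function
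\[
q(y):=\big[(y-x)\cdot\tau^\perp\big]\,\big[(y-x)\cdot\xi^\perp\big(\theta(|y-x|)\big)\big].
\]
Since $\xi^\perp(0)=\tau^\perp=-\xi^\perp(\pi)$, we have $q\geq0$ on the outer circle and $q\leq0$ on the inner one. So $q(y)=0$ at some point $y$ of the subpath. This means that $y=x+r\nu(r)$ for some branch $\nu$, where $r=|y-x|$. That branch is blocked at $r$, because $d(y)\leq\kappa\rho\leq\kappa r$.

\smallskip
(c) By (a) and (b), some branch is blocked at $R_2$. Since $\xi(2\pi)=\tau$, its value there is $\iota\tau$ for some sign $\iota\in\{1,-1\}$. Consequently \emph{both} of the branches $\iota\tau$ and $\iota\,\xi(\theta(\cdot))$ are blocked at $R_2$. By (a), both are blocked at $\rho$. Since $\xi(3\pi)=-\tau$, this says that
\[
d(x+\rho\tau)\leq\kappa\rho,\qquad d(x-\rho\tau)\leq\kappa\rho .
\]
Lemma \ref{lemChord}, applied to $[x-\rho\tau,x+\rho\tau]$ with $r=\rho$, gives $d(x)\leq\beta\rho$. This proves \eqref{7.4}.

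\smallskip
\emph{Step 5: conclusion.} The function $d\circ\gamma$ is continuous, and $\beta<\kappa$. By \eqref{7.3} and \eqref{7.4}, it can never reach the value $\kappa\rho$. In particular, $d(\gamma(1))<\kappa\rho\leq\sigma$. On the other hand, $B\sub\mO$ and $|\gamma(1)-b|\leq\sigma$, so $d(\gamma(1))\geq s'-\sigma\geq2\sigma$. This is a contradiction.
\end{proof}

It remains to carry out the category argument. Let $w_0$ and $\mX$ be as in Theorem \ref{thmB}. The space $\mX$ is compact by (F2).

\begin{lemma}\label{lemSmooth}
Let $u\in\mX$ and let $Q\Subset U$ be a ball. There are $w_i\in\mX$, smooth on $\overline Q$ and with $\D^kw_i\in\inter K$ on $\overline Q$, such that $w_i\to u$ in $\mX$ and $\D^kw_i\to\D^ku$ in $L^1(U)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemSmooth}]
The strict subsolutions $v=(1-t)u+tw_0$ converge to $u$ in both senses as $t\to0$. So it suffices to approximate one such $v$. Take $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline Q$. For some $\e>0$, we have $\D^kv\in K_{2\e}$ a.e.\ near $\supp\chi$.

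Let $v_i$ be the mollification of $v$ at scale $1/i$, and put $w_i:=v+\chi(v_i-v)$ for large $i$. Then $v_i\to v$ in $C^{k-1}$ near $\supp\chi$, so $\D^kw_i-(1-\chi)\D^kv-\chi\D^kv_i\to0$ uniformly. By convexity, $\D^kw_i\in K_\e$ a.e.\ on $\supp\chi$ for large $i$. The convergence assertions follow as well.
\end{proof}

\begin{lemma}\label{lemBoundary}
The set of $u\in\mX$ with $\D^ku\in\p K$ a.e.\ is residual.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemBoundary}]
The map $u\mapsto\D^ku$ from $\mX$ to $L^1(U;\bS)$ is a pointwise limit of continuous maps, obtained by mollifying $\one_U\D^ku$. By Baire's theorem on such limits, its points of continuity form a residual set. Let $u$ be one of them. Suppose that $\D^ku\in K_{3\e}$ on a set $E$ of positive measure, for some $\e>0$. We may assume that $E$ lies in a ball $Q\Subset U$.

Let $w_i$ be as in Lemma \ref{lemSmooth}. For large $i$, the open set
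\[
E_i:=\{x\in Q:\dist(\D^kw_i(x),\p K)>2\e\}
\]
has measure at least $|E|/2$. Take $\chi_i\in C_c^\infty(E_i)$ with $0\leq\chi_i\leq1$ and $\int\chi_i\geq|E|/3$. Set $\psi_i:=\e\lambda_i^{-k}\chi_i\cos(\lambda_ix_1)$. For sufficiently large $\lambda_i$,
\[
|\D^k\psi_i|\leq2\e,\qquad\|\psi_i\|_{C^{k-1}}\leq1/i,\qquad\|\D^k\psi_i\|_{L^1}\geq\e|E|/6 .
\]
Then $w_i+\psi_i\to u$ in $\mX$, but the $k$th derivatives do not converge to $\D^ku$ in $L^1$. This contradicts the choice of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\e\in(0,\Lambda]$ be rational. Let $B_0,B$ be rational balls that are compactly contained in a common ball $Q\Subset U$. Let $\mN(\e,B_0,B)$ be the set of $u\in\mX$ such that
\begin{equation}\label{7.5}
\dist\big((\D^ku)_{B_0},\p K\big)\leq\delta_0
\end{equation}
and $u$ has an $\e$-improvement satisfying \eqref{7.1}. There are countably many such sets.

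\smallskip
\emph{Each $\mN(\e,B_0,B)$ is closed.} Let $u_i\to u$ in $\mX$, where $u_i\in\mN(\e,B_0,B)$ has the improvement $(\mO_i,\phi_i)$. Condition \eqref{7.5} passes to the limit. The functions $d_i:=\dist(\cdot,\R^n\set\mO_i)$ are $1$-Lipschitz and vanish outside $U$, and $|\D^k\phi_i|\leq\Lambda$. Along a subsequence, $d_i\to d$ uniformly and $\phi_i\to\phi$ in $C^{k-1}$, with $\phi\in W^{k,\infty}(\R^n)$.

Set $\mO:=\{d>0\}\sub U$. By (F1), $|\D^j\phi|\leq\Lambda d^{k-j}$ for $j<k$, so $\phi\in W^{k,\infty}_0(\mO)$. Every compact subset of $\mO$ lies in $\mO_i$ for large $i$. Hence $\D^k(u+\phi)\in K_\e$ a.e.\ on $\mO$, and $|\mO\cap B_0|\leq\liminf_i|\mO_i\cap B_0|$. Finally, $d\geq\dist(\cdot,\R^n\set B)$, so $B\sub\mO$. Thus $u\in\mN(\e,B_0,B)$.

\smallskip
\emph{Each $\mN(\e,B_0,B)$ has empty interior.} Let $u$ belong to it, and let $w_i$ be as in Lemma \ref{lemSmooth}. For large $i$, Proposition \ref{propBarrier} applies to $w_i$. It gives $\psi_i$ with $\|\psi_i\|_{C^{k-1}}\leq1/i$ and $w_i+\psi_i\in\mX\set\mN(\e,B_0,B)$. These functions converge to $u$.

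\smallskip
By Lemma \ref{lemBoundary} and Baire's theorem, the functions $u\in\mX$ that satisfy (a) and lie in none of the sets $\mN(\e,B_0,B)$ form a residual set. We show that each such $u$ satisfies (b). Suppose that $(\mO,\phi)$ is an $\e$-improvement of $u$ with $\mO\neq\emptyset$ and $|U\set\mO|>0$. By decreasing $\e$, we may assume that it is rational and at most $\Lambda$.

There is a ball $Q\Subset U$ that meets $\mO$ and satisfies $|Q\set\mO|>0$. Otherwise, every point of $U\cap\overline\mO$ would have a neighbourhood in which $\mO$ has full measure. The set $U\cap\overline\mO$ would then be open, hence equal to $U$ by connectedness, and this would force $|U\set\mO|=0$.

Choose a rational ball $B\Subset Q\cap\mO$. By (a), there is a Lebesgue point $z\in Q\set\mO$ of both $\one_\mO$ and $\D^ku$ with $\D^ku(z)\in\p K$. Every sufficiently small rational ball $B_0\ni z$ satisfies $B_0\Subset Q$, \eqref{7.1} and \eqref{7.5}. Hence $u\in\mN(\e,B_0,B)$, a contradiction.
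\end{proof}

\end{document}
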